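# Good characters and normal subgroups of M-groups of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is an old conjecture that normal subgroups of M-groups of odd order are M-groups. We prove it for a class of groups of Fitting height at most four, which contains every group whose third derived subgroup is nilpotent of class at most two. Isaacs' supermonomiality conjecture, the usual route to such results, is false in this class. The main tool is a positivity theorem for sums of commutator pairings, which produces characters that have a prescribed stabilizer and are good in the sense of Gallagher. The general conjecture remains open.

**Contents.** 1. Introduction. 2. Notation. 3. Symplectic modules and monomial characters. 4. Commutator pairings and positivity. 5. Monomiality above a normal $q'$-subgroup. 6. Normal subgroups.

## 1. Introduction

**1.1.** A finite group is an *M-group* if each of its irreducible complex characters is *monomial*, that is, induced from a linear character of a subgroup. Dornhoff [Do] and Seitz [Se] showed that normal Hall subgroups of M-groups are M-groups, and conjectured the same for all normal subgroups. Dade [Da1] and van der Waall [vW] found a counterexample of order $2^9\cdot 7$. For groups of odd order the conjecture has stood since 1967.

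Loukaki [Lo1] proved it for groups of odd order $p^aq^b$, and Parks [Pa] studied nilpotent-by-supersolvable M-groups. Isaacs proposed a stronger statement: in an M-group of odd order, every character which induces irreducibly to the whole group should be monomial (see [Le]). Huang and Hua [HH] recently proved this for Fitting height at most three, and so obtained the normal subgroup conjecture in that range. They also disproved Isaacs' statement in Fitting height four.

**1.2.** We prove the normal subgroup conjecture for a class of groups which reaches into Fitting height four. Call a group *Lazard* if it is nilpotent and, for each prime $p$, its Sylow $p$-subgroup has class less than $p$.

**Theorem** (Theorem 6.2). *Let $G$ be an M-group of odd order with normal subgroups $F\le K\le L$ such that*

1. *$F$ is Lazard, $K/F$ is nilpotent, $L/K$ is abelian and $G/L$ is nilpotent;*
2. *the Sylow subgroups of $L/F$ are metabelian.*

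*Then every subnormal subgroup of $G$ is an M-group.*

Taking $F,K,L$ to be $G''',G'',G'$ gives:

**Corollary.** *If $G$ is an M-group of odd order and $G'''$ is nilpotent of class at most two, then every normal subgroup of $G$ is an M-group.*

There is no restriction on the number of primes dividing $|G|$. The counterexample of [HH, §4] satisfies the hypothesis of the corollary, since its Fitting subgroup has class two and the quotient has derived length three. So the theorem cannot be obtained by proving Isaacs' statement for these groups.

The theorem falls short of the full conjecture, even in Fitting height four. The words "Lazard", "abelian" and "metabelian" are needed only in order to apply Lemma 4.5, and we do not know how to remove them.

**1.3.** We describe the obstacle. Let $q$ be a prime, let $J$ be a normal $q'$-subgroup of $G$, and let $\mathcal T$ be a normal $q$-subgroup of $G/J$. Let $\theta\in\mathrm{Irr}(J)$ have stabilizer $Q$ in $\mathcal T$. An irreducible character of $Q$ gives rise to a symplectic module, and one has to show that this module is hyperbolic for each $q'$-element $a$ fixing the data. Monomial characters of $G$ detect this when $a$ is *good* for $\theta$ in the sense of Gallagher [Ga]. In general they need not detect it.

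Loukaki [Lo1, Lo3] had the idea of replacing $\theta$ by a better character with the same stabilizer $Q$, and Huang and Hua refined it. Their replacements are constructed from regular orbits, and $J$ is nilpotent. In Fitting height four, $J$ has two nilpotent layers. We obtain the replacement by counting.

**1.4.** For commuting $x,y\in G/J$ fixing $\theta$, Clifford theory provides a root of unity $\omega_\theta(x,y)$. The element $x$ is good for $\theta$ when these are all trivial.

**Theorem** (Theorem 4.7). *Let $J$ be a normal $q'$-subgroup of a finite group $G$. Let $c,e\in G/J$ be commuting elements which normalize a $q$-subgroup $B$ of $G/J$, with $c$ a $q'$-element. Suppose that $[B,c]$ is abelian and that its commutator with $J$ is Lazard. Then*
$$\sum_\theta \omega_\theta(c,e)$$
*is a non-negative integer, the sum being over those $\theta\in\mathrm{Irr}(J)$ which are fixed by $c$ and $e$ and have trivial stabilizer in $B$.*

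To find a character for which $a$ is good, we need such an inequality for $(a,b)$, for every relevant $b$ commuting with $a$. Since $\omega_\theta$ is alternating, we may first move $(a,b)$ by an element of $\mathrm{SL}_2(\mathbb Z)$. This symmetry of commuting pairs is familiar from Dijkgraaf–Witten theory [DW]. We choose the new pair $(c,e)$ so that $c$ fixes a non-zero vector of the symplectic module. In a counterexample with $Q$ maximal, it is then enough to test stabilizers against a small subgroup $B$, to which the theorem applies.

## 2. Notation

All groups are finite and $q$ is an odd prime. We write $G_\theta$ for the stabilizer of a character $\theta$, and $\mathrm{Irr}(G|\theta)$ for the set of irreducible characters of $G$ over $\theta$. A symplectic $\mathbb F_qG$-module is *hyperbolic* if it has a submodule equal to its own perpendicular, and *anisotropic* if it has no non-zero totally isotropic submodule.

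We use the following known results.

**(2.1)** The Clifford correspondence over a *linear* character of a normal subgroup preserves monomiality in both directions ([Is1, Problem 6.11], [Lo3, §3]).

**(2.2)** Let $\chi$ be a monomial irreducible character of $q$-power degree of a solvable group. Then the irreducible constituents of its restriction to any normal subgroup are monomial [Da3, Theorem 0].

**(2.3)** A symplectic $\mathbb F_qG$-module for a group $G$ of odd order is hyperbolic if its restriction to every cyclic $q'$-subgroup is hyperbolic ([Lo2, Theorem A] and [Da3, Theorem 3.2]).

**(2.4)** Let $E$ be a normal $q$-subgroup of a solvable group $G$. Suppose that $Z(E)$ is maximal among the abelian subgroups of $E$ normal in $G$, and that $\zeta\in\mathrm{Irr}(Z(E))$ is faithful and $G$-invariant. If $\mathrm{Irr}(G|\zeta)$ contains a monomial character of $q$-power degree, then every $q'$-subgroup $R$ with $ER\trianglelefteq G$ centralizes $E$ [Lo3, Theorem B and its corollary].

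**(2.5)** For a set of primes $\pi$, the $\pi$-special characters of solvable groups have these properties [Is2, Chapter 2].

- They have $\pi$-degree and are trivial on normal $\pi'$-subgroups. Their constituents on normal subgroups are $\pi$-special.
- Products of special characters for disjoint sets of primes are irreducible, are special for the union, and determine their factors.
- Let $\theta$ be a $G$-invariant $\pi$-special character of $M\trianglelefteq G$. Then some member of $\mathrm{Irr}(G|\theta)$ is $\pi$-special. If $G/M$ is a $\pi$-group, they all are. If $G/M$ is a $\pi'$-group, exactly one is; it extends $\theta$ and is called the *canonical extension*.
- In a group of odd order, a character which induces a $\pi$-special character is $\pi$-special.

A character is *fully factorable* if it is a product of $p$-special characters for distinct primes $p$.

**(2.6)** Let a solvable group $A$ act coprimely on a group $P$. The Glauberman correspondence $\delta\mapsto\delta^*$ is a bijection from the $A$-invariant members of $\mathrm{Irr}(P)$ to $\mathrm{Irr}(C_P(A))$, and $\delta^*$ occurs in the restriction of $\delta$. It commutes with automorphisms normalizing the action, and respects lying over for $A$-invariant normal subgroups [Is1, Chapter 13]. It also commutes with irreducible induction from $A$-invariant subgroups [IN, Theorem A].

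## 3. Symplectic modules and monomial characters

This section attaches a symplectic module to a character of a $q$-group, using the linear limits of Dade and Loukaki [DL]. Most of the material is known, and we include proofs in the form we need. The main result is Proposition 3.6.

### 3.1. Linear limits

Let $P$ be a normal $q$-subgroup of a solvable group $G$ and let $\varphi\in\mathrm{Irr}(P)$. Put $(G_0,P_0,\varphi_0)=(G,P,\varphi)$.

Suppose that $\varphi_i$ lies over a linear character $\mu_i$ of a subgroup $M_i\le P_i$ normal in $G_i$, and that $\mu_i$ is not $G_i$-invariant. Let $G_{i+1}$ be the stabilizer of $\mu_i$ in $G_i$, let $P_{i+1}=P\cap G_{i+1}$, and let $\varphi_{i+1}$ be the Clifford correspondent of $\varphi_i$. The process stops at a triple $(G_n,P_n,\varphi_n)$, called a *linear limit*.

**Lemma 3.1.**

1. *The kernel of $\varphi_n$ is normal in $G_n$. In $G_n/\ker\varphi_n$, the subgroup $E=P_n/\ker\varphi_n$ and the character $\zeta$ of $Z(E)$ under $\varphi_n$ satisfy the conditions on $E$ and $\zeta$ in (2.4). The character $\varphi_n$ is the only member of $\mathrm{Irr}(E|\zeta)$, and the commutator form makes $V=E/Z(E)$ an anisotropic symplectic $\mathbb F_qG_n$-module.*
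2. *We have $G_\varphi=PG_n$.*
3. *For $P\le H\le G$, induction is a bijection $\mathrm{Irr}(H\cap G_n|\varphi_n)\to\mathrm{Irr}(H|\varphi)$ which preserves monomiality in both directions.*
4. *If $\chi\in\mathrm{Irr}(G|\varphi)$ is monomial, then so is its Clifford correspondent in $\mathrm{Irr}(G_\varphi)$ (cf. [Pa]).*

*Proof.* Factor out the core of $\ker\varphi_n$ in $G_n$. If $M\le P_n$ is abelian and normal in $G_n$, then $\varphi_n$ restricts to a multiple of a $G_n$-invariant linear character of $M$. This character is faithful, so $M$ is cyclic and central. By P. Hall's theorem, $P_n$ is cyclic or is the central product of a cyclic and an extraspecial group. The preimage of a totally isotropic submodule of $V$ is abelian and normal, hence central. This proves (1), and shows that $G_n$ fixes $\varphi_n$.

The Frattini argument gives $(G_i)_{\varphi_i}=P_i(G_{i+1})_{\varphi_{i+1}}$, whence (2). Part (3) follows by applying Clifford's theorem and (2.1) at each step. For (4), apply (3) to $G$ and to $G_\varphi$. ∎

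### 3.2. Coprime operators

**Definition 3.2.** Let a solvable $q'$-group $A$ act on a $q$-group $Q$, and let $\delta\in\mathrm{Irr}(Q)$ be $A$-invariant. We say that $\delta$ is *$A$-monomial* if it has a monomial extension to $Q\rtimes A$.

Extensions exist and differ by linear characters, so in this case all of them are monomial. A subgroup of $q$-power index in $Q\rtimes A$ contains a conjugate of $A$. Hence $\delta$ is $A$-monomial if and only if it is induced from an $A$-invariant linear character of an $A$-invariant subgroup.

**Lemma 3.3.** *In the situation of Lemma 3.1, let $A$ be a $q'$-subgroup of $G_n$. Then $\varphi$ is $A$-monomial if and only if $V$ is hyperbolic as an $A$-module.*

*Proof.* By Lemma 3.1(3) for $H=PA$, we may replace $\varphi$ by $\varphi_n$. The linear characters inducing $\varphi_n$ are the extensions of $\zeta$ to the preimages of the self-perpendicular subspaces of $V$. If such a subspace is $A$-invariant then, by coprime action, so is one of these extensions. ∎

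In the situation of Definition 3.2, take a linear limit of $(Q\rtimes A,Q,\delta)$. By Lemma 3.1(2), after conjugating by an element of $Q$ we may assume that $A\le G_n$. We then call the anisotropic $A$-module $V$ a *limit module* of $\delta$. Thus $\delta$ is $A$-monomial if and only if $V=0$.

**Corollary 3.4.** *In the situation of Definition 3.2, suppose that $|A|$ is odd.*

1. *If $\delta$ is $\langle a\rangle$-monomial for all $a\in A$, then it is $A$-monomial.*

*Now suppose that $\delta$ is $A$-monomial, and lies over an $A$-invariant irreducible character $\xi$ of an $A$-invariant subgroup $R\trianglelefteq Q$.*

2. *The Clifford correspondent of $\delta$ over $\xi$ is $A$-monomial.*
3. *If $[Q,A]\le R$, then $\xi$ is $A$-monomial.*

*Proof.* Part (1) follows from Lemma 3.3 and (2.3). Part (2) is Lemma 3.1(4), applied to an extension $\tilde\delta$ of $\delta$. In (3) we have $RA\trianglelefteq QA$. A constituent of $\tilde\delta_{RA}$ over $\xi$ has $q$-power degree, so extends $\xi$, and it is monomial by (2.2). ∎

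**Lemma 3.5.** *Let $W$ have odd order, and let $Q$ be a normal $q$-subgroup with $W/Q$ $q$-nilpotent. Let $\beta$ be a $q$-special character of $W$ over $\delta\in\mathrm{Irr}(Q)$. If $\delta$ is $\langle a\rangle$-monomial for every $q'$-element $a\in W_\delta$, then $\beta$ is monomial.*

*Proof.* Take a linear limit $(W_n,Q_n,\delta_n)$. By Lemma 3.3 and (2.3), its module $V$ is hyperbolic, hence zero. So $Q_n/\ker\delta_n$ is central in $W_n/\ker\delta_n$, and the latter group is therefore $q$-nilpotent. The member of $\mathrm{Irr}(W_n|\delta_n)$ which induces $\beta$ is $q$-special, so it is trivial on the normal $q$-complement. It is then a character of a $q$-group, and hence monomial. ∎

### 3.3. Fixed points

**Proposition 3.6.** *In the situation of Definition 3.2, suppose that $A$ is abelian, and let $V$ be a limit module of $\delta$. Let $c\in A$, and let $\delta^*\in\mathrm{Irr}(C_Q(c))$ be the Glauberman correspondent of $\delta$ for $\langle c\rangle$. Then $\delta^*$ is $A$-monomial if and only if $C_V(c)=0$.*

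*Proof.* Let $Q_i,\delta_i,M_i,\mu_i$ be the terms of the reduction, all of which are $A$-invariant. By (2.6), the stabilizer in $C_{Q_i}(c)$ of the linear character $\mu_i^*$ is $C_{Q_{i+1}}(c)$, and $\delta_{i+1}^*$ is the Clifford correspondent of $\delta_i^*$ over $\mu_i^*$. By (2.1), it is enough to consider $\delta_n^*$.

Let $Z$ be the kernel of $Q_n\to V$. Then $C_{Q_n}(c)/C_Z(c)\cong C_V(c)$, on which the commutator form is non-degenerate. So $\delta_n^*$ is scalar on $C_Z(c)$ and has degree $|C_V(c)|^{1/2}$. If $C_V(c)=0$, it is linear. Otherwise, an $A$-invariant linear character inducing $\delta_n^*$ would give a non-zero totally isotropic $A$-submodule of $V$, which is impossible. ∎

## 4. Commutator pairings and positivity

Throughout this section $J$ is a normal subgroup of $G$ and $X=G/J$. We regard elements of $X$ as cosets. The main result is Theorem 4.7.

### 4.1. The pairing

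For $x\in X$, let $\mathcal Z(x)$ be the space of complex functions on $x$ which are invariant under conjugation by $J$. The group $C_X(x)$ acts on it by conjugation.

One basis of $\mathcal Z(x)$ consists of the characteristic functions of the $J$-classes in $x$. For a second, choose an extension to $\langle J,x\rangle$ of each $x$-invariant $\theta\in\mathrm{Irr}(J)$, and let $f_\theta$ be its restriction to $x$. The $f_\theta$ form a basis, since the irreducible characters of $\langle J,x\rangle$ which are reducible on $J$ vanish on $x$.

The group $C_X(x)$ permutes the lines $\mathbb Cf_\theta$. If $y\in C_X(x)$ fixes $\theta$, let $\omega_\theta(x,y)$ be the scalar by which it acts on $f_\theta$. In terms of a Clifford cocycle $\alpha$ of $\theta$ on $X_\theta$, we have $\omega_\theta(x,y)=\alpha(y,x)/\alpha(x,y)$. So $\omega_\theta$ is an alternating bicharacter on each abelian subgroup of $X_\theta$.

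Computing the trace of $y$ in both bases gives a twisted form of Brauer's permutation lemma:
$$\sum_{\theta\text{ fixed by }x,y}\omega_\theta(x,y)=\#\{y\text{-stable }J\text{-classes in }x\}.\tag{4.1}$$

**Lemma 4.2** (Gallagher [Ga]). *Let $x\in X_\theta$, and suppose that $\omega_\theta(x,y)=1$ for all $y\in C_{X_\theta}(x)$. Then some member of $\mathrm{Irr}(G_\theta|\theta)$ does not vanish identically on $x$.*

*Proof.* Extend $f_\theta$ by zero to $G_\theta$ and sum its conjugates. The result is a linear combination of $\mathrm{Irr}(G_\theta|\theta)$, and its restriction to $x$ is a positive multiple of $f_\theta$. ∎

For the rest of the section, $J$ is a $q'$-group. A *lift* of a $q$-subgroup $U\le X$ is a $q$-subgroup $\hat U\le G$ with image $U$. The lifts of $U$ are conjugate under $J$, and $N_G(\hat U)/C_J(\hat U)\cong N_X(U)$.

Let $\theta\in\mathrm{Irr}(J)$ be $U$-invariant, with Glauberman correspondent $\theta^*\in\mathrm{Irr}(C_J(\hat U))$. By a theorem of Dade ([Da2]; see [Tu] for a full proof), $\theta$ and $\theta^*$ have the same Clifford cohomology class on their common stabilizer in $N_X(U)$. In particular $\omega_\theta=\omega_{\theta^*}$ there.

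We apply (4.1) in $N_G(\hat U)$. For commuting $x,y\in N_X(U)$, this gives
$$\sum_{\theta\text{ fixed by }U,x,y}\omega_\theta(x,y)=\#\{y\text{-stable }J\text{-orbits of pairs }(g,\hat U)\},\tag{4.3}$$
where $g\in x$ and $\hat U$ is a lift of $U$ normalized by $g$.

**Lemma 4.4.** *Let $a\in X$ normalize $q$-subgroups $Q\le B$ of $X$. The number of $a$-invariant irreducible characters of $J$ with stabilizer $Q$ in $B$ equals the number of $a$-stable conjugacy classes of $J$ with stabilizer $Q$ in $B$.*

*Proof.* Take $(x,y)=(1,a)$ in (4.3), with $U\le B$ normalized by $a$. The left side counts the characters fixed by $U$ and $a$. By Sylow's theorem in centralizers, the right side counts the classes fixed by $U$ and $a$. Now use downward induction on $Q$. ∎

### 4.2. A transitivity theorem

We call a subgroup *$g$-invariant* if it is normalized by $g$. The proof of the next lemma uses a finite analogue of Mostow's decomposition.

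**Lemma 4.5.** *Let $D\le X$ be an abelian $q$-subgroup with lift $\hat D$, and suppose that $[J,\hat D]$ is Lazard. Let $g\in G$ normalize $J\hat D$. Then the maximal $g$-invariant $q$-subgroups of $J\hat D$ are conjugate under $C_J(g)$.*

*Proof.* Put $R=[J,\hat D]$. The group $R\hat D$ is generated by the $q$-elements of $J\hat D$, so $g$ normalizes $R\hat D$ and $R$. By the Lazard correspondence [Kh, Chapter 10], the set $R$ carries a Lie ring structure $\mathfrak r$. It is preserved by all automorphisms of $R$, and the group law is given by the Baker–Campbell–Hausdorff formula. For a $q$-subgroup $U$ of $R\hat D$, write $\mathfrak r=\mathfrak r^U\oplus\mathfrak r_U$, where $\mathfrak r^U$ is the subring of fixed points and $\mathfrak r_U$ is its unique $U$-invariant additive complement.

Let $U,U'$ be $q$-subgroups of $R\hat D$. We claim that there is a unique pair $(U'',y)$ such that

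- $U''$ is an $R$-conjugate of $U'$ which centralizes $U$;
- $y\in\mathfrak r_U\cap\mathfrak r_{U''}$ and $U'=(U'')^y$.

Choose an $R$-conjugate $U_0$ of $U'$ lying in a Sylow $q$-subgroup together with $U$. Since $U$ and $U_0$ commute, $\mathfrak r$ is the direct sum of
$$\mathfrak r_0=\mathfrak r^{U_0},\qquad \mathfrak r_1=\mathfrak r_{U_0}\cap\mathfrak r_U,\qquad \mathfrak r_2=\mathfrak r_{U_0}\cap\mathfrak r^U.$$
The three projections preserve each term $\gamma_i$ of the lower central series of $\mathfrak r$.

Suppose that two triples in $\mathfrak r_0\times\mathfrak r_1\times\mathfrak r_2$ have the same product in $R$ and agree modulo $\gamma_i$. By the Baker–Campbell–Hausdorff formula their sums agree modulo $\gamma_{i+1}$, and hence so do the triples. Thus multiplication $\mathfrak r_0\times\mathfrak r_1\times\mathfrak r_2\to R$ is injective, and so bijective.

Since $N_R(U_0)=\mathfrak r_0$, each $R$-conjugate of $U_0$ is uniquely of the form $U_0^{y_1y_2}$, with $y_1\in\mathfrak r_1$ and $y_2\in\mathfrak r_2$. The conjugates which centralize $U$ form a single $C_R(U)$-orbit, of size $|\mathfrak r_2|$, so they are the subgroups $U''=U_0^{y_2}$. Conjugation by $y_2$ maps $\mathfrak r_1$ onto $\mathfrak r_U\cap\mathfrak r_{U''}$, and $U_0^{y_1y_2}=(U'')^{y}$ for $y=y_1^{y_2}$. This proves the claim.

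If $U$ and $U'$ are $g$-invariant, then uniqueness shows that $g$ normalizes $U''$ and centralizes $y$. If moreover both are maximal, then so is $U''$. Since $UU''$ is a $g$-invariant $q$-group, we get $U=U''$. ∎

**Proposition 4.6.** *Let $c\in X$ be a $q'$-element normalizing a $q$-subgroup $B$, and let $\tilde B$ be the preimage of $B$ in $G$. Suppose that $D=[B,c]$ satisfies the hypotheses of Lemma 4.5. Then, for $g\in c$, the maximal $g$-invariant $q$-subgroups of $\tilde B$ are conjugate under $C_J(g)$.*

*Proof.* Put $C=C_{\tilde B}(g)$, and let $\mathcal S$ be the set of maximal $g$-invariant $q$-subgroups of $J\hat D$. The group $C$ acts on $\mathcal S$, and $C_J(g)$ acts transitively.

Consider the subgroups $SR$, with $S\in\mathcal S$ and $R$ a Sylow $q$-subgroup of $N_C(S)$. They are $g$-invariant $q$-groups and are conjugate under $C$. Since $C=C_J(g)N_C(S)=C_J(g)R$, they are conjugate under $C_J(g)$. So it suffices to show that each $g$-invariant $q$-subgroup $U$ of $\tilde B$ lies in one of them.

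As $g$ is a $q'$-element, we have $U=U_1C_U(g)$, where $U_1=[U,g]\le J\hat D$. Suppose that $S$ and $S^x$ are members of $\mathcal S$ containing $U_1$, with $x\in C_J(g)$. Then $U_1$ and $U_1^x$ are subgroups of $S^x$ with the same image in $X$, so they are equal. Hence the members of $\mathcal S$ containing $U_1$ form one orbit under a subgroup of $J$, and their number is prime to $q$. The $q$-group $C_U(g)$ permutes them, so normalizes one of them, say $S$. Then $U\le SR$ for a suitable $R$. ∎

### 4.3. Positivity

**Theorem 4.7.** *In the situation of Proposition 4.6, let $e\in C_X(c)$ normalize $B$. Then*
$$\sum_{\substack{\theta\in\mathrm{Irr}(J)\text{ fixed by }c,e\\ B_\theta=1}}\omega_\theta(c,e)$$
*is the number of $e$-stable $J$-classes in $c$ whose elements normalize no non-trivial $q$-subgroup of $\tilde B$. In particular, it is non-negative.*

*Proof.* Let $\mathcal U$ be the poset of subgroups of $B$ normalized by $c$ and $e$, and let $\mu(U)=\mu(1,U)$ be its Möbius function. Write $n(U)$ for the number (4.3) with $(x,y)=(c,e)$. If $\theta$ is fixed by $c$ and $e$, then $B_\theta\in\mathcal U$. So our sum equals $\sum_{U\in\mathcal U}\mu(U)n(U)$.

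For $g\in c$, let $U(g)$ be the common image in $B$ of the maximal $g$-invariant $q$-subgroups of $\tilde B$. By Proposition 4.6, a member $U$ of $\mathcal U$ has a $g$-invariant lift if and only if $U\le U(g)$, and such a lift is unique up to conjugacy under $C_J(g)$. Therefore $n(U)$ is the number of $e$-stable classes $g^J\subseteq c$ with $U\le U(g)$.

For an $e$-stable class we have $U(g)\in\mathcal U$. Its total contribution is then $\sum_{U\le U(g)}\mu(U)$, which is $1$ if $U(g)=1$ and $0$ otherwise. ∎

## 5. Monomiality above a normal $q'$-subgroup

We now combine the two previous sections. The main result is Theorem 5.2. We assume the following throughout the section.

**Hypothesis 5.1.** The group $G$ has odd order and has normal subgroups $J\le T$ such that:

1. $J$ is a $q'$-group, $\mathcal T=T/J$ is a $q$-group, and $G/T$ is $q$-nilpotent;
2. there are a central $q$-subgroup $Z\le T$ of $G$ and $\zeta\in\mathrm{Irr}(Z)$ such that every member of $\mathrm{Irr}(G|\zeta)$ is monomial;
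3. for a Sylow $q$-subgroup $P$ of $T$, the group $P''$ centralizes $J$, and $[J,P']$ is Lazard.

We put $X=G/J$ and identify $Z$ with its image in $X$. By a *triple* $(\theta,a,\delta)$ we mean a character $\theta\in\mathrm{Irr}(J)$, a $q'$-element $a\in X_\theta$, and an $a$-invariant character $\delta\in\mathrm{Irr}(\mathcal T_\theta|\zeta)$.

**Theorem 5.2.** *For every triple $(\theta,a,\delta)$, the character $\delta$ is $\langle a\rangle$-monomial.*

We first treat the case where $a$ is good. The next lemma is essentially [HH, Lemma 2.3] combined with (2.2), and its proof follows the same lines.

**Lemma 5.3.** *Let $(\theta,a,\delta)$ be a triple. Suppose that $\omega_\theta(a,b)=1$ for every $b\in C_X(a)$ which fixes $\theta$ and $\delta$. Then $\delta$ is $\langle a\rangle$-monomial.*

*Proof.* Put $I=G_\theta$ and $Q=\mathcal T_\theta$. Let $\hat\theta$ be the canonical extension of $\theta$ to $T_\theta$, and put $\psi=\hat\theta\delta\in\mathrm{Irr}(T_\theta)$. Its stabilizer $I_\psi$ is the stabilizer of $\delta$ in $I$. Extend $\psi$ to $T_\theta\langle a\rangle$ as the product of an extension of $\hat\theta$ and the canonical extension of $\delta$.

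Let $y\in I_\psi$ centralize the coset $T_\theta a$. The $q'$-elements of $Qa$ are conjugate under $Q$, so after multiplying $y$ by an element of $T_\theta$ we may assume that its image in $X$ centralizes $a$. By hypothesis, $y$ fixes every extension of $\theta$ to $\langle J,a\rangle$, and hence every extension of $\hat\theta$ to $T_\theta\langle a\rangle$. It also fixes the canonical extension of $\delta$.

By Lemma 4.2, applied to $T_\theta\trianglelefteq I$, there is therefore some $\chi\in\mathrm{Irr}(I_\psi|\psi)$ which does not vanish identically on $T_\theta a$. The character $\chi^G$ is irreducible and lies over $\zeta$. So $\chi^G=\lambda^G$ for a linear character $\lambda$ of a subgroup $H$.

Write $\lambda=\lambda_q\lambda_{q'}$, and regard $\lambda_q$ as a character of $HJ/J$. Then $\lambda^{HJ}=\lambda_q\alpha$, where $\alpha=(\lambda_{q'})^{HJ}$ is irreducible. After conjugation, $\alpha$ lies over $\theta$. Let $\eta$ be its Clifford correspondent on $S=(HJ)_\theta$. Then $(\lambda_q\eta)^I=\chi^I$.

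We claim that $\eta$ lies over the restriction of $\hat\theta$ to $S\cap T$. We have $\eta_{S\cap T}=\hat\theta\,\Xi$, for a character $\Xi$ of $(S\cap T)/J$ of odd degree. The Galois automorphism which inverts the $q$-power roots of unity and fixes the $q'$-roots fixes $\alpha$ and $\theta$. So it fixes $\eta$, $\hat\theta$ and $\Xi$. Thus $\Xi$ is a real character of odd degree of a group of odd order, and it contains the trivial character, as claimed.

By [Is2, Lemma 2.11], $\eta$ now extends to some $\hat\eta\in\mathrm{Irr}(ST_\theta|\hat\theta)$. Hence
$$(\lambda_q\eta)^{ST_\theta}=\hat\eta\beta,\qquad\text{where }\beta=((\lambda_q)_S)^{ST_\theta}.$$
This character induces $\chi^I$. So $\beta$ is an irreducible monomial character of $Y=ST_\theta/J$, of $q$-power degree.

Conjugating in $I$, we may assume that $\beta$ lies over $\delta$. Then $\chi$ is induced from $(ST_\theta)_\psi$. Since $\chi$ does not vanish identically on $T_\theta a$, a further conjugation in $I_\psi$ gives $a\in Y$.

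The group $Y/Q$ embeds in $G/T$, so it has a normal $q$-complement $Y_0/Q$, and $a\in Y_0$. A constituent of $\beta_{Y_0}$ over $\delta$ has $q$-power degree, so extends $\delta$, and it is monomial by (2.2). Its restriction to $Q\langle a\rangle$ is irreducible, and hence monomial by Mackey's formula. ∎

*Proof of Theorem 5.2.* Suppose the theorem is false. Choose a counterexample $(\theta,a,\delta)$ for which $Q=\mathcal T_\theta$ has maximal order.

Let $\Omega$ be the set of $a$-invariant $\theta'\in\mathrm{Irr}(J)$ with $\mathcal T_{\theta'}=Q$. Let $C$ be the group of those elements of $C_X(a)$ which normalize $Q$ and fix $\delta$. The functions $f_{\theta'}$, for $\theta'\in\Omega$, span a non-zero $C$-submodule of $\mathcal Z(a)$. Its character is
$$t(b)=\sum_{\theta'\in\Omega\text{ fixed by }b}\omega_{\theta'}(a,b).$$

We shall show that $t(b)\ge0$ for all $b\in C$. Granting this, we have $\sum_bt(b)\ge t(1)>0$, so the module contains a non-zero $C$-fixed vector. If $f_{\theta'}$ occurs in this vector, then $\omega_{\theta'}(a,b)=1$ for all $b\in C$ fixing $\theta'$. Lemma 5.3, applied to $(\theta',a,\delta)$, then gives a contradiction.

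So fix $b\in C$. Let $A$ be the Hall $q'$-subgroup of the abelian group $\langle a,b\rangle$.

*Step 1: changing the pair.* The character $\delta$ is not $A$-monomial, so a limit module $V$ of $\delta$ for $A$ has a simple submodule $V_0$. The image of $A$ in $\mathrm{GL}(V_0)$ is a cyclic $q'$-group, and $\langle a,b\rangle/A$ is a cyclic $q$-group. Hence $\langle a,b\rangle/C_A(V_0)$ is cyclic.

The kernel of a homomorphism from $\mathbb Z^2$ to a finite cyclic group contains a primitive vector. So there are $c=a^ib^j$ and $e=a^kb^l$ with
$$il-jk=1,\qquad c\in C_A(V_0).$$
We have $\langle c,e\rangle=\langle a,b\rangle$, and $\omega_{\theta'}(c,e)=\omega_{\theta'}(a,b)$ whenever this group fixes $\theta'$. By Proposition 3.6, the Glauberman correspondent $\delta^*\in\mathrm{Irr}(C_Q(c))$ is not $A$-monomial.

*Step 2: testing the stabilizer.* Put
$$B_1=N_{\mathcal T'}(Q)\,Q,\qquad B=B_1\,\bigl(N_{\mathcal T}(Q)\cap C_{\mathcal T}(c)\bigr).$$
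These are subgroups of $N_{\mathcal T}(Q)$ normalized by $c$ and $e$. Let $\theta'\in\mathrm{Irr}(J)$ be fixed by $Q$, $c$ and $e$. We claim that
$$\mathcal T_{\theta'}=Q\iff B_{\theta'}=Q.$$

One implication is clear. For the other, suppose that $B_{\theta'}=Q$ and put $Q_1=\mathcal T_{\theta'}$. Then $Q$ is self-normalizing in the $q$-group $Q_1\cap\mathcal T'Q$, so is equal to it. Hence $[Q_1,Q_1]\le Q$, and $Q$ is normal in $Q_1$. It follows that $C_{Q_1}(c)\le B$, and so $C_{Q_1}(c)=C_Q(c)$.

Let $\delta_1\in\mathrm{Irr}(Q_1)$ be the $c$-invariant character with Glauberman correspondent $\delta^*$. It is $A$-invariant and lies over $\zeta$. By Proposition 3.6 its limit module is non-zero, so it is not $A$-monomial. By Corollary 3.4(1), there is some $a_1\in A$ for which $(\theta',a_1,\delta_1)$ is a counterexample. The maximality of $|Q|$ gives $Q_1=Q$, proving the claim.

*Step 3: counting.* Let $\hat Q\le P$ be a lift of $Q$, and put $J_0=C_J(\hat Q)$. We regard $J_0$ as a normal subgroup of $N_G(\hat Q)/\hat Q$, with quotient $N_X(Q)/Q$. The Glauberman correspondence for $\hat Q$ preserves stabilizers in $N_X(Q)$ and preserves the pairings. Since $\hat Q$ centralizes $J_0$, the Clifford cocycles of characters of $J_0$ are inflated from $N_X(Q)/Q$. Steps 1 and 2 therefore give
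$$t(b)=\sum_{\substack{\vartheta\in\mathrm{Irr}(J_0)\text{ fixed by }c,e\\ (B/Q)_\vartheta=1}}\omega_\vartheta(c,e).$$

We have $[B/Q,c]\le B_1/Q$. As $P''$ centralizes $J$, we have $\mathcal T''\le Q$, so $B_1/Q$ is abelian. The group $N_{P'}(\hat Q)\hat Q/\hat Q$ is a lift of $B_1/Q$, and its commutator with $J_0$ lies in the Lazard group $[J,P']$. Thus Theorem 4.7 applies, and $t(b)\ge0$. ∎

The conclusion passes to normal subgroups.

**Corollary 5.4.** *Let $Z\le N\trianglelefteq G$, and put $J_N=J\cap N$ and $T_N=T\cap N$. Let $\theta\in\mathrm{Irr}(J_N)$, put $Q=(T_N)_\theta/J_N$, and let $a\in N_\theta$ be a $q'$-element. Then every $a$-invariant $\delta\in\mathrm{Irr}(Q|\zeta)$ is $\langle a\rangle$-monomial.*

*Proof.* Identify $T_N/J_N$ with a subgroup $\mathcal T_N$ of $\mathcal T$. By Lemma 4.4, there is an $a$-stable class $x^{J_N}$ of $J_N$ whose stabilizer in $\mathcal T_N$ is $Q$.

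The class $x^J$ has the same stabilizer in $\mathcal T_N$. Indeed, a $q$-subgroup $U\le T_N$ which stabilizes $x^J$ centralizes some $x^j$, with $j\in J$. Then $jUj^{-1}$ centralizes $x$, and it has the same image in $\mathcal T_N$ as $U$.

By Lemma 4.4 again, there is an $a$-invariant $\theta^+\in\mathrm{Irr}(J)$ such that $Q^+=\mathcal T_{\theta^+}$ satisfies $Q^+\cap\mathcal T_N=Q$. Then $Q\trianglelefteq Q^+$, and $[Q^+,a]\le Q$ because $a\in N$. By coprime action there is an $a$-invariant $\delta^+\in\mathrm{Irr}(Q^+|\delta)$. It is $\langle a\rangle$-monomial by Theorem 5.2, and hence so is $\delta$, by Corollary 3.4(3). ∎

## 6. Normal subgroups

It remains to deduce the main theorem, one prime at a time. We begin with a standard fact.

**Lemma 6.1.** *Let $W$ be solvable and let $M\trianglelefteq W$ with $W/M$ nilpotent. If $\theta\in\mathrm{Irr}(M)$ is $W$-invariant and fully factorable, then every member of $\mathrm{Irr}(W|\theta)$ is fully factorable.*

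*Proof.* For each prime $p$, extend the $p$-special factor $\theta_p$ canonically to the preimage of the normal $p$-complement of $W/M$. The characters of $W$ over this extension are $p$-special, and the squares of their degrees sum to $|W:M|_p\,\theta_p(1)^2$. Taking products, one factor for each $p$, we get distinct members of $\mathrm{Irr}(W|\theta)$ whose squared degrees sum to $|W:M|\,\theta(1)^2$. So they exhaust $\mathrm{Irr}(W|\theta)$. ∎

**Theorem 6.2.** *Let $G$ be an M-group of odd order with normal subgroups $F\le K\le L$ such that*

1. *$F$ is Lazard, $K/F$ is nilpotent, $L/K$ is abelian and $G/L$ is nilpotent;*
2. *the Sylow subgroups of $L/F$ are metabelian.*

*Then every subnormal subgroup of $G$ is an M-group.*

*Proof.* Conditions (1) and (2) pass to subgroups by intersection. So it suffices to treat a normal subgroup $N$ of prime index. Let $\psi\in\mathrm{Irr}(N)$.

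*Step 1: factorization.* Apply Clifford's theorem successively to $F\cap N$, $K\cap N$ and $L\cap N$. We obtain characters
$$\theta_1\in\mathrm{Irr}(F\cap N),\qquad\theta_2\in\mathrm{Irr}(K_1|\theta_1),\qquad\theta_3\in\mathrm{Irr}(L_1|\theta_2),\qquad\gamma\in\mathrm{Irr}(W|\theta_3),$$
with $\gamma^N=\psi$. Here $K_1$ is the stabilizer of $\theta_1$ in $K\cap N$, $L_1$ is the stabilizer of $\theta_1,\theta_2$ in $L\cap N$, and $W$ is the stabilizer of $\theta_1,\theta_2,\theta_3$ in $N$.

By Lemma 6.1, all four characters are fully factorable. By Mackey's formula, a product of monomial characters of pairwise coprime degrees is monomial. So we fix a prime $q$ dividing $|G|$ and show that the $q$-special factor $\beta$ of $\gamma$ is monomial.

Let $O$ be the Sylow $q$-subgroup of $F\cap N$, and let $F_0$ be its $q$-complement. Write $\theta_1=\varphi\times\eta$, with $\varphi\in\mathrm{Irr}(O)$ and $\eta\in\mathrm{Irr}(F_0)$. Write $\theta_2=\xi_0\alpha$, with $\xi_0$ $q$-special and $\alpha$ $q'$-special. By (2.5), $\beta_{K_1}$ is a multiple of $\xi_0$, the character $\xi_0$ lies over $\varphi$, and $\alpha$ lies over $\eta$.

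*Step 2: passing to a linear limit.* Let $(H,O\cap H,\varphi')$ be a linear limit of $(G,O,\varphi)$. Bars will denote images in $\bar H=H/\ker\varphi'$. Let $E$ and $\zeta$ be as in Lemma 3.1, and put $Z=Z(E)$. Since $G$ is an M-group, every member of $\mathrm{Irr}(\bar H|\zeta)$ is monomial. One of them is $q$-special.

Let $Y_0/F$ be the Hall $q'$-subgroup of $K/F$. Put $Y=Y_0\cap N$ if $|G:N|=q$, and $Y=Y_0$ otherwise. In both cases $Y$ is normal in $G$, has $q$-power index in $K$, and has $O$ as its Sylow $q$-subgroup. By (2.4), we have
$$\overline{Y\cap H}=E\times J$$
for a normal $q'$-subgroup $J$ of $\bar H$. This $J$ is the normal $q$-complement of $\overline{K\cap H}$.

Let $T/\overline{K\cap H}$ be the Sylow $q$-subgroup of $\overline{L\cap H}/\overline{K\cap H}$. Then $T/J$ is a $q$-group and $\bar H/T$ is $q$-nilpotent.

Let $P$ be a Sylow $q$-subgroup of $T$. By (2), $P''$ lies in the normal Sylow $q$-subgroup of $\overline{F\cap H}$, so it centralizes $J$. Since $L/K$ is abelian, we have $P'\le\overline{K\cap H}$. Since $K/F$ is nilpotent, it follows that $[J,P']\le\overline{F\cap H}$, which is Lazard. Thus $\bar H$ satisfies Hypothesis 5.1.

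*Step 3: identifying the stabilizer.* Put $J_N=J\cap\overline{N\cap H}$ and $T_N=T\cap\overline{N\cap H}$. The group $F_0$ centralizes $O$, so it lies in $H$, and we identify it with a normal subgroup of $J_N$.

By Lemma 3.1(2), we have $K_1=O(K_1\cap H)$, and $K_1\cap H$ is the stabilizer of $\eta$ in $K\cap N\cap H$. So $K_1/O$ has a normal $q$-complement, naturally isomorphic to $(J_N)_\eta$. The character $\alpha$ of $K_1/O$ is the canonical extension of its restriction $\kappa$ to this complement. By Clifford's theorem, $\theta=\kappa^{J_N}$ is irreducible.

Let $S$ be the stabilizer of $\eta$ and $\alpha$ in $N\cap H$. By the Frattini argument, the stabilizer of $\theta$ in $\overline{N\cap H}$ is $J_N\bar S$. Therefore $Q=(T_N)_\theta/J_N$ is the image of $\bar S\cap T$ in $\bar H/J$.

By Lemma 3.1(3), there are unique characters
$$\xi\in\mathrm{Irr}(K_1\cap H|\varphi'),\qquad\beta_1\in\mathrm{Irr}(W\cap H|\varphi')$$
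which induce $\xi_0$ and $\beta$. By the same bijection, $\xi$ and $\xi_0$ have the same stabilizer in $S$, and $\beta_1$ restricts to a multiple of $\xi$.

Both $\xi$ and $\beta_1$ are $q$-special, so they are trivial on normal $q'$-subgroups. We may therefore regard them as characters of the images $R$ of $K_1\cap H$ and $\tilde W$ of $W\cap H$ in $\bar H/J$.

Now $R$ is normal in $Q$. Also $W\cap H\le S$, and $W\cap H\cap L$ is the stabilizer of $\xi$ in $S\cap L$. Hence
$$\tilde W\cap(T/J)=Q_\xi,$$
and $\tilde W/Q_\xi$ is $q$-nilpotent.

*Step 4: conclusion.* Let $\delta_0$ be an irreducible constituent of the restriction of $\beta_1$ to $Q_\xi$. It lies over $\xi$, so $\delta=\delta_0^Q$ is irreducible, and $\delta$ lies over $\zeta$.

Let $a$ be a $q'$-element of $\tilde W$ fixing $\delta_0$, and lift it to a $q'$-element of $\overline{W\cap H}$. It fixes $\theta$, $\xi$ and $\delta$. Corollary 5.4, applied to $\overline{N\cap H}\trianglelefteq\bar H$, shows that $\delta$ is $\langle a\rangle$-monomial. By Corollary 3.4(2), so is $\delta_0$. Lemma 3.5 now shows that $\beta_1$ is monomial, and therefore so is $\beta$. ∎
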